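\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{nosep}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{conjectureA}[theoremA]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\sm}{\setminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\K}{\mathcal{K}}

\title{A short proof of the equivalence of Thomassen's conjecture
and the existence of maximal Tutte paths in claw-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kabela, Ryj\'a\v{c}ek and Vr\'ana proved that Thomassen's conjecture on
Hamilton cycles in $4$-connected line graphs holds if and only if any two
vertices of a connected claw-free graph are the ends of a Tutte path that is
maximal among all paths between them.
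We give a short and elementary proof.
It needs neither the structure theory of $2$-closed claw-free graphs nor any
earlier reformulation of the conjecture; the only result quoted is the theorem
of Harary and Nash-Williams on Hamiltonian line graphs.
\end{abstract}


\section{Introduction}
\label{s-introduction}

Tutte's proof~\cite{Tutte} that $4$-connected planar graphs are Hamiltonian
rests on cycles to which each remaining component of the graph is attached in
at most three vertices.
Such cycles, and the analogous paths, make sense at any connectivity and are
therefore well suited to induction (see also~\cite{ThomassenSurf}).
They play a similar role for the following open problem.
(Statements that we only quote carry letters, and those proved here carry
numbers.)

\begin{conjectureA}[Thomassen~\cite{Thomassen}]
\label{c-thomassen}
All $4$-connected line graphs are Hamiltonian.
\end{conjectureA}

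The conjecture holds for $5$-connected line graphs of minimum degree at
least~$6$ by a theorem of Kaiser and Vr\'ana~\cite{KaiVra}, and it has many
equivalent forms, surveyed in~\cite{BroRyjVra}.
Ryj\'a\v{c}ek~\cite{Ryjacek} used local completions to show that it implies
the corresponding conjecture of Matthews and Sumner~\cite{MatSum} for
claw-free graphs.
\v{C}ada et al.~\cite{CadaEtAl} showed that it is equivalent to Jackson's
conjecture on Tutte cycles in $2$-connected claw-free graphs, and
Li et al.~\cite{LiEtAl} showed that it is equivalent to the existence of
maximal Tutte paths with prescribed ends in connected line graphs of
hypergraphs of rank at most~$3$.
Building on the last result, Kabela, Ryj\'a\v{c}ek and
Vr\'ana~\cite{KabRyjVra} added one more statement to the list.

\begin{conjectureA}[\cite{KabRyjVra}]
\label{c-main}
If $a$ and $b$ are distinct vertices of a connected claw-free graph, then some
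maximal $(a,b)$-path is a Tutte path.
\end{conjectureA}

\begin{theorem}[Kabela, Ryj\'a\v{c}ek and Vr\'ana~\cite{KabRyjVra}]
\label{t-equivalence}
Conjecture~\ref{c-thomassen} holds if and only if Conjecture~\ref{c-main}
holds.
\end{theorem}

Besides the theorem of Li et al., the proof in~\cite{KabRyjVra} relies on the
forbidden subgraphs for line graphs of multigraphs~\cite{BerMey}, on the
structure of $2$-closed claw-free graphs~\cite{RyjVraLG}, and on the analysis
of longest paths in local completions~\cite{BollobasEtAl,RyjVraStability}.
We give a proof that uses none of these results.

Call an $(a,b)$-path \emph{good} if it is both a maximal $(a,b)$-path and a
Tutte path.
An \emph{$(a,b)$-covering} of a graph is a set of cliques such that every edge
other than $ab$ lies in one of them, every vertex lies in at most three of
them, and each of $a,b$ lies in at most two.
We write $G^*_x$ for the local completion of $G$ at $x$ (see
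Section~\ref{s-preliminaries}).
The proof splits into two independent statements.

\begin{theorem}
\label{t-cover}
Let $a,b$ be distinct vertices of a claw-free graph $G$.
If $G$ has no good $(a,b)$-path, but $G^*_x$ has one for every nonsimplicial
vertex $x$, then $G$ has an $(a,b)$-covering.
\end{theorem}

\begin{theorem}
\label{t-path}
If Conjecture~\ref{c-thomassen} holds, then every connected graph with an
$(a,b)$-covering has a good $(a,b)$-path.
\end{theorem}

The plan of completing neighborhoods for as long as the graph remains a
counterexample, and then covering it by cliques, is that of~\cite{KabRyjVra}
(see also~\cite{KuzRyjTes}).
Two observations make it short.
First, the covering need not be designed: the set of \emph{all} maximal
cliques works, after a correction at $a$ and~$b$.
Second, moving a path from $G^*_x$ back to $G$ amounts to finding a Hamilton
path through a given matching in a graph with no three independent vertices,
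and this can be done greedily.

Theorem~\ref{t-path} is a special case of the theorem of Li et al.
A reader who accepts that theorem, as is done in~\cite{KabRyjVra}, may
therefore stop after Section~\ref{s-cover}.
So as not to leave part of the work in a citation, we also derive
Theorem~\ref{t-path} directly from Conjecture~\ref{c-thomassen}.

Section~\ref{s-preliminaries} contains the definitions and deduces
Theorem~\ref{t-equivalence} from the other two theorems.
Theorem~\ref{t-cover} is proved in Section~\ref{s-cover}, using the lemmas of
Sections~\ref{s-alpha} and~\ref{s-completions}.
Theorem~\ref{t-path} is proved in Section~\ref{s-path}, using a lemma on
trails from Section~\ref{s-trails}.


\section{Preliminaries}
\label{s-preliminaries}

Terminology not explained here follows~\cite{BonMur}.
Graphs are finite and simple, and a line graph is the line graph of a simple
graph.
Multigraphs may have parallel edges; loops created by contraction or
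suppression are discarded.
A \emph{claw} is an induced $K_{1,3}$, and a \emph{clique} is a possibly empty
set of pairwise adjacent vertices.
The subgraph induced by a set $D$ is denoted by $\la D\ra$, and $N(D)$ is the
set of vertices outside $D$ with a neighbor in $D$.
We identify a component with its vertex set.
A vertex is \emph{complete to} a set if it is adjacent to all its members.

A vertex $x$ is \emph{simplicial} if $N(x)$ is a clique.
The \emph{local completion} $G^*_x$ arises from $G$ by turning $N(x)$ into a
clique, and the added edges are called \emph{new}.
When both $G$ and $G^*_x$ are considered, $N(x)$, $N[x]=N(x)\cup\{x\}$ and
$\la\cdot\ra$ refer to $G$.

Throughout, $a$ and $b$ are distinct vertices.
An $(a,b)$-path is \emph{maximal} if its vertex set is not properly contained
in that of another $(a,b)$-path.
We orient such paths from $a$ to $b$ and write $y^-$ and $y^+$ for the
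predecessor and successor of $y$.
A path $P$ in $G$ is a \emph{Tutte path} if
$|N(D)|\le\min\{3,|V(P)|-1\}$ for each component $D$ of $G-V(P)$.
If $P$ is a maximal $(a,b)$-path, then $N(D)$ cannot contain two consecutive
vertices of $P$.
Hence a maximal $(a,b)$-path is good as soon as $|N(D)|\le 3$ for all $D$.

\begin{proof}[Proof of Theorem~\ref{t-equivalence}]
Suppose that Conjecture~\ref{c-thomassen} holds and that some connected
claw-free graph $G$ has no good $(a,b)$-path.
Keeping $V(G)$, $a$ and $b$ fixed, choose $G$ with as many edges as possible.
As observed in~\cite{Ryjacek}, each $G^*_x$ is claw-free.
Indeed, a claw of $G^*_x$ with center $z$ would contain a new edge $zv$.
Its other two leaves are not adjacent to $v$ and so lie outside $N[x]$, and
replacing $v$ by $x$ gives a claw of $G$.
By the choice of $G$, Theorem~\ref{t-cover} applies and yields an
$(a,b)$-covering of $G$.
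This contradicts Theorem~\ref{t-path}.

Now assume Conjecture~\ref{c-main}, and let $ab$ be an edge of a $4$-connected
line graph $G$.
Line graphs are claw-free, so $G$ has a Tutte $(a,b)$-path $P$.
For a component $D$ of $G-V(P)$, the set $N(D)$ would have at most three
vertices and separate $D$ from a vertex of $P$.
Thus $P$ is spanning, and $P+ab$ is a Hamilton cycle.
\end{proof}


\section{On graphs with no three independent vertices}
\label{s-alpha}

In a claw-free graph, every neighborhood induces a graph $F$ with independence
number $\alpha(F)\le 2$.
We need two facts about such graphs.
Note that a disconnected one consists of exactly two complete components.

\begin{lemma}
\label{l-cliques}
If $\alpha(F)\le 2$ and $F$ is not $2$-connected, then $V(F)$ is a union of
two cliques, and $F$ has at most three maximal cliques.
\end{lemma}

\begin{proof}
This is clear if $F$ is complete or disconnected.
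Otherwise $F$ has a cutvertex $c$, and $F-c$ consists of two complete
components $A$ and $B$.
Since $\alpha(F)\le 2$, the vertex $c$ is complete to one of them, say $A$.
Then $A\cup\{c\}$ and $B$ are cliques covering $V(F)$, and every clique lies
in one of these two or in the clique $(N(c)\cap B)\cup\{c\}$.
\end{proof}

For a set $M$ of disjoint pairs of vertices of $F$, let $F+M$ be the graph on
$V(F)$ with edge set $E(F)\cup M$.

\begin{lemma}
\label{l-matching}
Let $\alpha(F)\le 2$, and let $M$ be a set of disjoint pairs of vertices such
that $F+M$ is connected.
Then $F+M$ has a Hamilton path containing $M$.
If $F$ is $2$-connected, then any vertex $z$ lying in no pair of $M$ can be
prescribed as an end of this path.
\end{lemma}

\begin{proof}
Let $Q_1,Q_2$ be disjoint paths in $F+M$, and let $y_1y_2$ be an edge with
$y_i\in V(Q_i)$.
We merge the two paths without losing an edge of $M$.
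If an end of $Q_1$ is adjacent to an end of $Q_2$, we concatenate them.
Otherwise $\alpha(F)\le2$ forces the ends of each $Q_i$ to be equal or
adjacent.
If $y_i$ is not an end of $Q_i$, we close $Q_i$ into a cycle and delete an
edge of this cycle that is incident with $y_i$ and is not in $M$.
Now $y_1$ and $y_2$ are ends, and we concatenate using $y_1y_2$.

For the first assertion, start with the edges of $M$ and the remaining
vertices as paths, and merge until one path is left.
For the second, apply the first to $F-z$ and merge the resulting path with the
one-vertex path $z$.
\end{proof}


\section{Local completions and $(a,b)$-paths}
\label{s-completions}

The next lemma records all we need to know about paths of $G^*_x$ that cannot
be moved back to $G$.
More detailed results of this kind appear
in~\cite{BollobasEtAl,RyjVraStability}.
The removal of hidden vertices below goes back to~\cite{Ryjacek}, and the
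final exchange of edges is a simple case of one used in~\cite{KabRyjVra}.

\begin{lemma}
\label{l-lift}
Let $x$ be a vertex of a claw-free graph $G$.
Suppose that $G^*_x$ has an $(a,b)$-path $P$ containing $N[x]$, and that $G$
has no $(a,b)$-path with vertex set $V(P)$.
\begin{enumerate}
\item[$(1)$] If $x\in\{a,b\}$, then $N(x)\sm\{a,b\}$ is a union of two
  cliques.
\item[$(2)$] If $x\notin\{a,b\}$ and $\la N(x)\ra$ is $2$-connected, then
  $a,b\in N(x)$, the graph $\la N(x)\sm\{a,b\}\ra$ consists of two complete
  components $C$ and $C'$, and each of $a,b$ has a neighbor outside $N[x]$
  that is complete to neither $C$ nor $C'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex of $N(x)$ \emph{hidden} if none of its neighbors on $P$ is in
$N[x]$.
Among the $(a,b)$-paths of $G^*_x$ with the given vertex set, let $P$ be any
one with the fewest hidden vertices.

Then no interior vertex $y$ of $P$ is hidden.
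Otherwise $y^-y^+\in E(G)$, because $\{y,x,y^-,y^+\}$ does not induce a claw.
We could then bypass $y$ using this edge and insert $y$ into an edge of $P$
incident with $x$, which reduces the number of hidden vertices.
So the set $W$ of non-hidden vertices of $N(x)$ contains $N(x)\sm\{a,b\}$.

Delete from $P$ the vertex $x$ and all edges with both ends in $N[x]$.
What remains is a set of disjoint paths of $G$, which we call \emph{pieces}.
A piece avoiding $a$ and $b$ meets $W$ exactly in its ends.
Let $M$ be the set of pairs of ends of the nontrivial pieces of this kind.
If $a\ne x$, then the piece starting at $a$ meets $W$ exactly in its last
vertex $a'$ (possibly $a'=a$).
Likewise, if $b\ne x$, then the piece ending at $b$ meets $W$ exactly in its
first vertex $b'$.

(1) Let $x=a$, say, and suppose that the assertion fails.
Then $W$ is not a union of two cliques, so $\la W\ra$ is $2$-connected by
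Lemma~\ref{l-cliques}.
By Lemma~\ref{l-matching}, $\la W\ra+M$ has a Hamilton path that contains $M$
and ends at $b'$.
Replace the edges of $M$ by their pieces, put $a$ in front, and append the
piece from $b'$ to $b$.
This is an $(a,b)$-path of $G$ with vertex set $V(P)$, a contradiction.

(2) Here $a'\neq b'$, since $x$ lies between them on $P$.
Put $M'=M\cup\{a'b'\}$.
If $\la W\ra+M'$ is connected, take a Hamilton path of it containing $M'$,
join both ends to $x$, and delete $a'b'$.
We obtain an $(a',b')$-path on $W\cup\{x\}$ containing $M$, and restoring all
pieces gives the same contradiction as before.

Hence $\la W\ra+M'$ is disconnected.
As $\la N(x)\ra$ is $2$-connected, both $a$ and $b$ are hidden vertices of
$N(x)$, and $\la W\ra$ consists of two complete components $C$ and $C'$.
Each pair of $M'$ lies within one of them; say $a',b'\in C'$.

Since $a$ is hidden, $a^+\notin N[x]$.
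Each of $C,C'$ contains the first vertex $w$ of a piece not containing $a$:
for $C'$ take $b'$, and for $C$ take the first vertex of any piece meeting
$C$.
In both cases $w^-\in N[x]$.
Suppose that $a^+w\in E(G)$, and replace the edges $aa^+$ and $w^-w$ of $P$ by
$aw^-$ and $a^+w$.
On the resulting $(a,b)$-path of $G^*_x$, the vertex $a$ is no longer hidden,
and only $w$ can have become hidden.
So this path has either fewer hidden vertices than $P$, or equally many
including an interior one.
Both are impossible.
Thus $a^+$ is complete to neither $C$ nor $C'$, and by symmetry $b^-$ is the
required neighbor of $b$.
\end{proof}


\section{Proof of Theorem~\ref{t-cover}}
\label{s-cover}

By Lemma~\ref{l-cliques}, a vertex can lie in more than three maximal cliques
only if its neighborhood is $2$-connected and not complete.
We show that removing $a$ and $b$ from superfluous cliques also takes care of
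all such vertices.

\begin{proof}[Proof of Theorem~\ref{t-cover}]
Let $x$ be nonsimplicial, and let $P$ be a good $(a,b)$-path of $G^*_x$.
As $G$ is a spanning subgraph of $G^*_x$, an $(a,b)$-path of $G$ with vertex
set $V(P)$ would be good in $G$, so there is none.
In particular, $P$ uses a new edge.
Any vertex of $N[x]$ missed by $P$ could be inserted into this edge, so
$N[x]\subseteq V(P)$.
Hence Lemma~\ref{l-lift} applies to every nonsimplicial vertex.

By Lemma~\ref{l-lift}(1), or trivially if $a$ is simplicial, there are maximal
cliques $A_1,A_2$ of $G$ (possibly equal) that contain $a$ and together cover
$N(a)\sm\{b\}$.
Choose $B_1,B_2$ for $b$ in the same way.
Now list all maximal cliques of $G$, delete $a$ from those other than
$A_1,A_2$, and delete $b$ from those other than $B_1,B_2$.
Let $\K$ consist of the inclusion-maximal sets among those obtained.
Every edge other than $ab$, and every clique avoiding $a$ and $b$, is
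contained in a member of $\K$.
Each of $a,b$ lies in at most two members.

It remains to show that each $x\notin\{a,b\}$ lies in at most three members.
If $x$ is simplicial or $\la N(x)\ra$ is not $2$-connected, then $x$ lies in
at most three maximal cliques by Lemma~\ref{l-cliques}, and we are done.
Otherwise Lemma~\ref{l-lift}(2) provides $C$, $C'$ and a neighbor
$p\notin N[x]$ of $a$ that is complete to neither; note that $p\ne b$.

Since $x$ is not the center of a claw, $a$ is complete to one of $C,C'$, say
to $C$.
Since $\la N(x)\ra-b$ is connected, $a$ also has a neighbor in $C'$, and we
may assume that it lies in $A_2$.
Then $A_2$ misses $C$, so $C\subseteq A_1$.
This forces $p\notin A_1$, hence $p\in A_2$, and therefore
$x\in A_1\sm A_2$.

Consequently, at most one member of $\K$ contains both $x$ and $a$.
By symmetry, at most one contains both $x$ and $b$.
Any other member containing $x$ is a subset of $C\cup\{x\}$ or of
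$C'\cup\{x\}$, and by maximality it equals one of these two cliques.
But $C\cup\{x\}\notin\K$, because $C\cup\{x,a\}\subseteq A_1\sm\{b\}$.
So $x$ lies in at most three members of $\K$.
\end{proof}


\section{Trails in multigraphs}
\label{s-trails}

\emph{Throughout this section we assume Conjecture~\ref{c-thomassen}.}
Our aim is Lemma~\ref{l-trail}, an analogue of Conjecture~\ref{c-main} for
trails.
We combine two known methods: gluing copies of a graph so that a closed trail
must cross one of them in a prescribed way (cf.~\cite{FouThu,FleKoc}), and
induction over small edge cuts (cf.~\cite{CadaEtAl,LiEtAl}).

For a vertex set $Y$, let $d(Y)$ be the number of edges with exactly one end
in $Y$.
A trail may consist of a single vertex.

\begin{theoremA}[Harary and Nash-Williams~\cite{HarNas}]
\label{t-hnw}
The line graph of a graph $H$ with at least three edges is Hamiltonian if and
only if some closed trail of $H$ contains an end of every edge of $H$.
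\end{theoremA}

Call a trail \emph{full} if the vertices not on it are pairwise nonadjacent
and have degree~$3$.

\begin{lemma}
\label{l-closed}
Let $J$ be a multigraph with at least four vertices in which every edge cut of
size at most $3$ has a side consisting of one vertex of degree~$3$.
Then $J$ has a full closed trail.
\end{lemma}

\begin{proof}
Replace each vertex of degree $k\ge4$ by a copy of $K_{k+1}$, attaching its
$k$ edges to distinct vertices of the copy.
The resulting graph $H$ is simple, since parallel edges between two vertices
of degree $3$ would give an edge cut of $J$ of size at most $2$.
An edge cut of $H$ of size at most $3$ splits none of the complete graphs, so
one of its sides is a single vertex.
Hence the line graph of $H$ is $4$-connected.
By Conjecture~\ref{c-thomassen} and Theorem~\ref{t-hnw}, some closed trail of
$H$ contains an end of every edge.
It meets each of the complete graphs, and contracting them gives the required
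trail.
\end{proof}

In the next two lemmas, $F$ is a connected multigraph and $u,v,s$ are vertices
of $F$, not necessarily distinct.
We imagine three \emph{half-edges}, attached to $u$, $v$ and $s$ respectively.
They do not count towards degrees or towards $d$.
Let $\delta(Y)$ be $d(Y)$ plus the number of half-edges attached to $Y$.

\begin{lemma}
\label{l-core}
Suppose that $|V(F)|\ge2$ and that $\delta(Y)\ge3$ for every nonempty proper
subset $Y$ of $V(F)$, with equality only if $|Y|=1$.
Then $F$ has a full $(u,v)$-trail containing $s$.
\end{lemma}

\begin{proof}
One side of any edge cut carries at most one half-edge, so $F$ is
$2$-edge-connected.
Take three disjoint copies $F_1,F_2,F_3$ of $F$ and add the edges
$v_1u_2$, $v_2u_3$, $v_3u_1$, called \emph{links}; thus each copy has two
links.
We call the resulting $2$-edge-connected multigraph a \emph{ring}.
Form a second ring from copies $F'_1,F'_2,F'_3$, and let $J$ arise from the
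two rings by identifying $s_i$ with $s'_i$ for $i=1,2,3$.

An edge cut of $J$ of size at most $3$ cannot split both rings.
So one of its sides, $Z$, avoids a ring and in particular avoids
$s_1,s_2,s_3$.
Every copy of $F$ meeting $Z$ contributes at least two edges to the cut, so
$Z$ lies in a single copy.
The cut then has size $\delta(Z)$, and hence $Z$ is one vertex of degree $3$.
By Lemma~\ref{l-closed}, $J$ has a full closed trail $T$.
It contains each $s_i$, since $s_i$ has degree at least~$4$.

Count, for each of $F_1,F_2,F_3$, its links used by $T$.
Each used link of this ring is counted twice, so the three numbers are not all
odd; say the number for $F_i$ is even.
The four links of $F_i$ and $F'_i$ form an edge cut, so $T$ also uses an even
number of links of $F'_i$.
A path in $T$ from $s_i$ to another $s_j$ stays in one of these two copies
until it takes a link of that copy.
By symmetry, let this copy be $F_i$.
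Then $T$ uses both links of $F_i$.

Identify $F_i$ with $F$, and let $R$ consist of the vertices and edges of $F$
that lie on $T$.
If we add to $R$ an extra edge $uv$ (a loop if $u=v$), then every vertex other
than $s$ has even degree, and hence so does $s$.
The extra edge is therefore not a bridge, so $u$ and $v$ lie in the same
component of $R$.
By the choice of the copy, $s$ lies in this component too.
Since $T$ is connected, every component of $R$ contains $u$, $v$ or $s$.
Thus $R$ is connected and has an Euler trail from $u$ to $v$.
This trail contains $s$, and it is full because $T$ is.
\end{proof}

\begin{lemma}
\label{l-trail}
For any vertices $u,v,s$ of a connected multigraph $F$, there is a
$(u,v)$-trail $R$ such that every component $Q$ of $F-V(R)$ satisfies
$d(Q)\le3$, and $d(Q)\le1$ if $s\in Q$.
\end{lemma}

\begin{proof}
We use induction on $|V(F)|$, the case of one vertex being trivial.

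\emph{Case 1: $\delta(\{y\})\le2$ for some vertex $y$.}
If $y$ has degree $1$, delete it and move its half-edge, if any, to its
neighbor.
If $y$ has degree $2$, suppress it.
The trail given by induction yields a $(u,v)$-trail of $F$, which contains $y$
if $y\in\{u,v\}$ or if the edge created by suppression is used.
If it does not contain $y$, then $y$ either joins a component without changing
its value of $d$, or forms a component by itself, with $d\le2$ and with $d=1$
if $y=s$.
In all cases the required bounds hold.

\emph{Case 2: $\delta(Y)\le3$ for some $Y$ such that $\la Y\ra$ is connected
and $2\le|Y|<|V(F)|$.}
Contract $Y$ to a vertex $y$, keeping the half-edges, and let $R_1$ be the
trail of $F/Y$ given by induction.
If $R_1$ avoids $y$, it works for $F$ as well.
Otherwise, regard $R_1$ as beginning with the half-edge of $u$ and ending with
that of $v$.
Each visit to $y$ uses two of the at most three edges and half-edges at $y$,
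so there is exactly one visit.
Let $u',v'\in Y$ be the vertices at which it enters and leaves $Y$.
If there is a third edge or half-edge $g$ at $y$, let $s'$ be its end in $Y$;
otherwise let $s'=u'$.
Apply induction to $\la Y\ra$ with $u',v',s'$, and substitute the resulting
trail $R_2$ for $y$ in $R_1$.
This gives a $(u,v)$-trail $R$ of $F$.

If $s'$ is on $R_2$, then the components of $F-V(R)$ are those of
$F/Y-V(R_1)$ and of $\la Y\ra-V(R_2)$, with unchanged values of $d$, and the
latter do not contain $s$.
Otherwise the only change concerns the component $Q_2$ of $\la Y\ra-V(R_2)$
containing $s'$, which is left by $g$ and by at most one edge of $\la Y\ra$.
If $g$ is the half-edge of $s$, then $d(Q_2)\le1$ in $F$, as required.
If $g$ is an edge, then $s\notin Y$.
In this case either $Q_2$ is a component of $F-V(R)$ with $d(Q_2)\le2$, or $g$
joins it to a component $Q_1$ of $F/Y-V(R_1)$ and
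$d(Q_1\cup Q_2)\le d(Q_1)$.
So $R$ has the required properties.

If neither case occurs, then Lemma~\ref{l-core} applies, since $\delta(Y)$ is
the sum of the values of $\delta$ on the components of $\la Y\ra$.
The full trail through $s$ that it provides is as required.
\end{proof}


\section{Proof of Theorem~\ref{t-path}}
\label{s-path}

As in~\cite{LiEtAl} (see also~\cite{OzeZha}), we represent paths by trails in
the incidence graph of the covering.
We then use Lemma~\ref{l-trail} to reroute a trail within one component at a
time.
The vertex $s$ of that lemma ensures that no neighbor of the component is
lost.

\begin{proof}[Proof of Theorem~\ref{t-path}]
Let $\K$ be an $(a,b)$-covering of a connected graph $G$.
Let $I$ be the bipartite graph on $V(G)\cup\K$ in which each clique is
adjacent to its elements.
For a trail $T$ of $I$, let $U(T)\subseteq V(G)$ be the union of the cliques
on $T$.
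We use two facts.
\begin{enumerate}
\item[(i)] \emph{An $(a,b)$-trail $T$ of $I$ visits each vertex of $G$ at most
  once, and $U(T)$ is the vertex set of an $(a,b)$-path of $G$.}
  The first part holds because, in $I$, the vertices of $G$ have degree at
  most $3$ and $a,b$ have degree at most $2$.
  So the vertices of $G$ on $T$ form an $(a,b)$-path.
  Each clique on $T$ contains an edge of this path, into which its vertices
  not yet used can be inserted.
\item[(ii)] \emph{If $P$ is an $(a,b)$-path of $G$ with at least three
  vertices, then $V(P)\subseteq U(T)$ for some $(a,b)$-trail $T$ of $I$.}
  Indeed, assign to each edge of $P$ a clique of $\K$ containing it, and cut
  $P$ wherever the assigned clique changes.
  The ends of the resulting subpaths, alternating with their cliques,
  form~$T$.
\end{enumerate}

Call $S\subseteq V(G)$ a \emph{Tutte set} if $a,b\in S$ and $|N(D)|\le3$ for
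every component $D$ of $G-S$; for example, $\{a,b\}$ is one.
Let $S$ be a largest Tutte set contained in an $(a,b)$-path, and let $P$ be a
maximal $(a,b)$-path containing $S$.
If $V(P)=S$, then $P$ is good.
Suppose therefore that $P$ meets a component $D$ of $G-S$, and take $T$ as
in~(ii).

Let $F$ be the subgraph of $I$ induced by the cliques meeting $D$ and their
elements.
All edges of $G$ with an end in $D$ are covered by $\K$, so $F$ is connected
and $V(F)\cap V(G)=D\cup N(D)$.
The trail $T$ uses an edge of $F$.
Each maximal segment of $T$ consisting of edges of $F$ has both ends in
$N(D)$, and by (i) all these ends are distinct.
As $|N(D)|\le3$, there is exactly one such segment $R_0$.
Let $u\ne v$ be its ends, and write $N(D)=\{u,v,s\}$, where $s=u$ if
$|N(D)|=2$.

Let $R$ be the $(u,v)$-trail of $F$ given by Lemma~\ref{l-trail}; below, $d$
is taken in $F$.
Replacing $R_0$ by $R$ turns $T$ into an $(a,b)$-trail $T'$ of $I$.
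Since $u\neq v$, the set $U(R)$ meets $D$ and contains every vertex of $G$ on
$R$.
In particular, $S'=S\cup U(R)$ is larger than $S$.

\begin{claim}
\label{cl-contained}
$S'\subseteq U(T')$.
\end{claim}

Clearly $U(R)\subseteq U(T')$.
Suppose that $w\in S\sm U(T')$.
Some clique $K$ on $T$ contains $w$, and $K$ must lie on $R_0$ but not on $R$.
Thus $w\in N(D)$, and $w=s$ because $u,v\in U(R)$.
Now $s$ and $K$ lie in the same component $Q$ of $F-V(R)$, so $d(Q)\le1$.
But the trail $R_0$ both enters and leaves $Q$, a contradiction.

\begin{claim}
\label{cl-tutte}
$S'$ is a Tutte set.
\end{claim}

We need only consider a component $D'$ of $G-S'$ contained in $D$.
The vertices of $D'$ and the cliques meeting $D'$ all lie in one component $Q$
of $F-V(R)$.
Each $w\in N(D')$ is adjacent in $F$ to a clique in $Q$, and belongs to
$U(R)\cup\{s\}$.
If $w\in U(R)$, then $w$ is also adjacent to a clique on $R$, so it is
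incident with an edge of $F$ leaving $Q$.
Every edge of $F$ has only one end in $V(G)$, and hence
$|N(D')\cap U(R)|\le d(Q)\le3$.
Finally, if $s\in N(D')\sm U(R)$, then $s\in Q$ and
$|N(D')|\le d(Q)+1\le2$.
This proves the claim.

\medskip

By (i) and Claims~\ref{cl-contained} and~\ref{cl-tutte}, $S'$ is a Tutte set
contained in an $(a,b)$-path, contrary to the choice of $S$.
\end{proof}


\section{Concluding remark}
\label{s-concluding}

Theorem~\ref{t-cover} does not depend on Conjecture~\ref{c-thomassen}, and it
also yields the closure theorem of~\cite{KabRyjVra}, by which every
Tutte-closure $G^T$ of a claw-free graph is the line graph of a hypergraph of
rank at most $3$.
By its definition, $G^T$ is either complete, or is obtained by local
completions and satisfies the hypothesis of Theorem~\ref{t-cover} for some
$a,b$.
In the latter case, take an $(a,b)$-covering $\K$ and add the clique $\{a,b\}$
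to it if $ab$ is an edge.
The hypergraph on $\K$ with one edge $\{K\in\K: w\in K\}$ for each vertex $w$
has rank at most $3$, and its line graph is $G^T$.


\begin{thebibliography}{99}

\bibitem{BerMey}
J.-C. Bermond, J.-C. Meyer:
Graphe repr\'esentatif des ar\^etes d'un multigraphe,
J. Math. Pures Appl. 52 (1973), 299--308.

\bibitem{BollobasEtAl}
B. Bollob\'as, O. Riordan, Z. Ryj\'a\v{c}ek, A. Saito, R.~H. Schelp:
Closure and Hamiltonian-connectivity of claw-free graphs,
Discrete Math. 195 (1999), 67--80.

\bibitem{BonMur}
J.~A. Bondy, U.~S.~R. Murty:
Graph Theory, Springer, 2008.

\bibitem{BroRyjVra}
H.~J. Broersma, Z. Ryj\'a\v{c}ek, P. Vr\'ana:
How many conjectures can you stand? A survey,
Graphs Combin. 28 (2012), 57--75.

\bibitem{CadaEtAl}
R. \v{C}ada, S. Chiba, K. Ozeki, P. Vr\'ana, K. Yoshimoto:
Equivalence of Jackson's and Thomassen's conjectures,
J. Combin. Theory Ser. B 114 (2015), 124--147.

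\bibitem{FleKoc}
H. Fleischner, M. Kochol:
A note about the dominating circuit conjecture,
Discrete Math. 259 (2002), 307--309.

\bibitem{FouThu}
J.-L. Fouquet, H. Thuillier:
On some conjectures on cubic 3-connected graphs,
Discrete Math. 80 (1990), 41--57.

\bibitem{HarNas}
F. Harary, C.~St.~J.~A. Nash-Williams:
On eulerian and hamiltonian graphs and line graphs,
Canad. Math. Bull. 8 (1965), 701--709.

\bibitem{KabRyjVra}
A. Kabela, Z. Ryj\'a\v{c}ek, P. Vr\'ana:
Equivalent formulation of Thomassen's conjecture using Tutte paths in
claw-free graphs, arXiv:1907.08029.

\bibitem{KaiVra}
T. Kaiser, P. Vr\'ana:
Hamilton cycles in 5-connected line graphs,
European J. Combin. 33 (2012), 924--947.

\bibitem{KuzRyjTes}
R. Ku\v{z}el, Z. Ryj\'a\v{c}ek, J. Teska, P. Vr\'ana:
Closure, clique covering and degree conditions for Hamilton-connectedness in
claw-free graphs,
Discrete Math. 312 (2012), 2177--2189.

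\bibitem{LiEtAl}
B. Li, K. Ozeki, Z. Ryj\'a\v{c}ek, P. Vr\'ana:
Thomassen's conjecture for line graphs of 3-hypergraphs,
Discrete Math. 343 (2020), 111838.

\bibitem{MatSum}
M.~M. Matthews, D.~P. Sumner:
Hamiltonian results in $K_{1,3}$-free graphs,
J. Graph Theory 8 (1984), 139--146.

\bibitem{OzeZha}
K. Ozeki, L. Zhang:
A sharp minimum degree condition for Hamiltonicity in line graphs of
3-hypergraphs, arXiv:2611.22507.

\bibitem{Ryjacek}
Z. Ryj\'a\v{c}ek:
On a closure concept in claw-free graphs,
J. Combin. Theory Ser. B 70 (1997), 217--224.

\bibitem{RyjVraStability}
Z. Ryj\'a\v{c}ek, P. Vr\'ana:
On stability of Hamilton-connectedness under the 2-closure in claw-free
graphs,
J. Graph Theory 66 (2011), 137--151.

\bibitem{RyjVraLG}
Z. Ryj\'a\v{c}ek, P. Vr\'ana:
Line graphs of multigraphs and Hamilton-connectedness of claw-free graphs,
J. Graph Theory 66 (2011), 152--173.

\bibitem{ThomassenSurf}
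C. Thomassen:
A theorem on paths in planar graphs,
J. Graph Theory 7 (1983), 169--176.

\bibitem{Thomassen}
C. Thomassen:
Reflections on graph theory,
J. Graph Theory 10 (1986), 309--324.

\bibitem{Tutte}
W.~T. Tutte:
A theorem on planar graphs,
Trans. Amer. Math. Soc. 82 (1956), 99--116.

\end{thebibliography}

\end{document}
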